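\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\sO}{\mathrm{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\ov}{\overline}
\newcommand{\bsmat}{\left[\begin{smallmatrix}}
\newcommand{\esmat}{\end{smallmatrix}\right]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}
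\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The integral basis problem at Eisenstein primes]{On the integral basis problem for Hilbert modular forms at Eisenstein primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

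\begin{abstract}
We study the $p$-integral span of the theta series of the definite quaternion algebra of discriminant one over a totally real field $F$ of even degree. For $p$ unramified in $F$ and larger than twice the weight we prove that this span contains every integral Hilbert cusp form of level one, except possibly when the weight $k$ is parallel and even and $p$ divides $\zeta_F(1-k)$ (Theorem \ref{main1}). Unlike in the work of Hida, the Brandt module need not be free over the Hecke algebra at the primes we allow. We compute its multiplicity at every Eisenstein maximal ideal whose two characters do not differ by a cyclotomic twist, and show that these multiplicities are unbounded (Theorem \ref{main2} and Example \ref{ex}).
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a totally real field of even degree $d$, with discriminant $d_F$ and class number $h_F$. Let $D$ be the quaternion algebra over $F$ which is ramified exactly at the infinite places. Two right ideals of a maximal order of $D$, together with a harmonic polynomial, determine a theta series, which is a Hilbert modular form of level one. The basis problem asks whether every cusp form is a linear combination of these series. Over a field of characteristic zero the answer is positive by the work of Eichler, Shimizu and Jacquet--Langlands \cite{Eic73,Shi72,JL70}.

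This article is concerned with the integral form of the problem: is a form with integral Fourier coefficients an \emph{integral} combination of theta series? Write $X$ for the module of $p$-integral automorphic forms on $D^\times$ (the Brandt module) and $\bfT$ for its Hecke algebra. The question is then whether the theta map
$$\Theta: X\otimes_{\bfT}X\to\bfT^\vee$$
is surjective.

The corresponding question over $\bfQ$, in weight two and prime level, was settled by Emerton \cite{Eme02}, who at the Eisenstein primes could draw on Mazur's results in \cite{Maz77}. The case of $D$ was taken up by Hida \cite{Hid05}. He solved the problem in weight two after inverting $6d_F$ and the numerators of the values $L(-1,\psi^2)$ for all unramified characters $\psi$ of $F$. His proof uses the Taylor--Wiles method to show that $X$ is locally free over $\bfT$, and the $L$-values are inverted because of congruences with Eisenstein series. Manning \cite{Man21} later proved the surjectivity of such pairings for quaternion algebras ramified at finite places, where freeness can fail. He too requires the residual Galois representation to be irreducible.

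Here we allow the residual representation to be a sum $\chi_1\oplus\chi_2$ of two characters, and we allow any weight that is small with respect to $p$. We prove that $\Theta$ is surjective at every such maximal ideal provided that $\chi=\chi_1/\chi_2$ is not a power of the cyclotomic character. No hypothesis is made on the Selmer groups of $\chi^{\pm1}$. For unramified $p$ exceeding twice the weight this solves the problem whenever the weight is non-parallel or odd. In parallel even weight $k$ only the primes dividing the single number $\zeta_F(1-k)$ remain (Theorem \ref{main1}). We treat these as well when $F$ is real quadratic, $k=2$ and $p\nmid h_F$, but in general we leave them open.

Freeness cannot be used to prove these results, because it is false. We show that the multiplicity of an Eisenstein maximal ideal as above is the dimension of a symmetric power of a Selmer group (Theorem \ref{main2}). It is unbounded even for fixed $p$, $d$ and weight, and $\Theta$ fails to be injective as soon as it exceeds one.

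Our strategy is to patch, and to recognize the patched module as the unique square root of the canonical module of the patched ring. This idea is due to Manning \cite{Man21}, in whose work the singularities of the patched ring come from local deformation rings. In our situation they are of global origin, and there is a difficulty familiar from the work of Skinner and Wiles \cite{SW97,SW99}: Taylor--Wiles primes have no effect on the dual Selmer groups of $\chi^{\pm1}$. The relations that these groups impose on the deformation ring therefore cannot be removed. We make them generic instead. We work with the graded deformation ring of $\chi_1\oplus\chi_2$, following Bella\"iche--Chenevier \cite{BC09} and Wang-Erickson \cite{WE18}. The relations then have the form $\Phi^+b=0$ and $\Phi^-c=0$ for two matrices $\Phi^\pm$. We choose the auxiliary primes so as to annihilate the dual Selmer group of a certain universal extension (Lemma \ref{primes}), and this forces the entries of $\Phi^\pm$ to be independent variables (Proposition \ref{presentation}). The patched ring becomes a completed variety of complexes in the sense of \cite{DS81}, which we analyze in section \ref{sR} by Kempf's method of collapsing vector bundles \cite{Kem76}. For recent work on residually reducible modularity, which we do not use, see \cite{DT26,HPW26}.

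The main results are stated in section \ref{sMain}, where the hypotheses are collected again. That section can be read directly after section \ref{sTheta}.

\section{Quaternionic forms and theta series}\label{sTheta}
Let $E$ be a sufficiently large finite extension of $\bfQ_p$, with valuation ring $\Oo$, uniformizer $\varpi$ and residue field $\bfF$. Fix an isomorphism $\ov{\bfQ}_p\cong\mathbf C$ and put $\Sigma=\Hom(F,E)$. A \emph{weight} is a tuple $k=(k_\tau)_{\tau\in\Sigma}$ of integers $k_\tau\geq2$ of the same parity. Put $k_0=\max k_\tau$. If all $k_\tau$ are equal we call $k$ \emph{parallel} and identify it with $k_0$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
One has $p\nmid d_F$ and $p>2k_0$.
\end{assumption}

We write $\epsilon$ for the $p$-adic cyclotomic character, of Hodge--Tate weight $1$, and $\omega$ for its reduction. For a finite set $Q$ of primes, $G_Q$ denotes the Galois group of the maximal extension of $F$ unramified outside $Q$, $p$ and $\infty$. We put $G=G_\emptyset$ and write $G_v$, $I_v$ for decomposition and inertia groups.

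\subsection{The module $X$}
Fix a maximal order of $D$ and use it to identify $(D\otimes\bfA_{F,f})^\times$ with $\GL_2(\bfA_{F,f})$. Consider the representation
$$V=\bigotimes_\tau\Sym^{k_\tau-2}\Oo^2\otimes{\det}^{(k_0-k_\tau)/2}$$
of $\GL_2(\Oo_F\otimes\bfZ_p)$. As $k_0<p$, it carries a perfect pairing with $(uv,uv')=N(\det u)^{k_0-2}(v,v')$. Fix a continuous character $\xi:F^\times\backslash\bfA_{F,f}^\times\to\Oo^\times$ with $\xi(z)=N(z_p)^{2-k_0}$ for $z\in\hat\Oo_F^\times$.

For an open subgroup $U\subset\GL_2(\hat\Oo_F)$ let $X(U)$ be the module of functions $f:D^\times\backslash\GL_2(\bfA_{F,f})\to V$ satisfying $f(guz)=\xi(z)u_p^{-1}f(g)$ for $u\in U$ and $z\in\bfA_{F,f}^\times$. The finite groups $\Gamma_g=(U\bfA_{F,f}^\times\cap g^{-1}D^\times g)/F^\times$ have order prime to $p$, since $\zeta_p+\zeta_p^{-1}\notin F$. Hence
\begin{equation}\label{pairing}
\langle f,f'\rangle=\sum_{g\in D^\times\backslash\GL_2(\bfA_{F,f})/U\bfA_{F,f}^\times}\frac{(f(g),f'(g))}{\#\Gamma_g\cdot\xi(\det g)}
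\end{equation}
is a perfect $\Oo$-valued pairing on $X(U)$.

Put $X=X(\GL_2(\hat\Oo_F))$. Let $\bfT\subset\End_\Oo(X)$ be the $\Oo$-span of the Hecke operators $T_\fn$ for the ideals $\fn$ prime to $p$. It is a reduced commutative ring of self-adjoint operators. By the Jacquet--Langlands correspondence and strong multiplicity one, $X\otimes E$ is free of rank one over $\bfT\otimes E$.

\subsection{Theta series}
Let $\mM_E$ be the space of Hilbert cusp forms of level one, weight $k$ and character $\xi$ with coefficients in $E$. If $k=2$ we add to it the Eisenstein series with eigenvalues $\psi(\fq)(1+N\fq)$, where $\psi$ runs over the characters of the narrow class group with $\psi^2=\xi$. These correspond to the elements $\psi\circ\det$ of $X$. Fourier coefficients $a(\fn,\phi)$ are normalized so that $a(\fn,\phi)=a(\Oo_F,T_\fn\phi)$. Set
$$\mM=\{\phi\in\mM_E\mid a(\fn,\phi)\in\Oo\text{ for all $\fn$ prime to $p$}\}.$$
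Sending $\phi$ to the functional $T_\fn\mapsto a(\fn,\phi)$ identifies $\mM$ with $\Hom_\Oo(\bfT,\Oo)$.

For $f,f'\in X$ the \emph{theta series} $\Theta(f,f')\in\mM$ is given by
$$a(\fn,\Theta(f,f'))=\langle T_\fn f,f'\rangle.$$
When $f$ and $f'$ are supported on the classes of two right ideals $I$ and $I'$, these numbers are entries of Brandt matrices. The form $\Theta(f,f')$ is then, up to a unit, the theta series with character $\xi$ of the quadratic lattice $II'^{-1}$ and a harmonic polynomial $\alpha\mapsto(\alpha v,v')$ (cf.\ \cite{Eic73,Shi72,Hid05}). We obtain a $\bfT$-linear map $\Theta:X\otimes_\bfT X\to\mM$ with finite kernel and cokernel. It is the direct sum of its localizations $\Theta_\fm$ at the maximal ideals $\fm$ of $\bfT$. Since \eqref{pairing} is perfect, $\Theta_\fm$ is an isomorphism if $X_\fm$ is free over $\bfT_\fm$.

\subsection{Residual representations}
An eigenform $f\in X(U)\otimes E$ of level prime to $p$ has a totally odd Galois representation $\rho_f$ with determinant $\xi\epsilon$, such that $\tr\rho_f(\Frob_\fq)$ is the eigenvalue of $T_\fq$. If $f$ does not factor through $\det$, then $\rho_f$ is irreducible and is compatible with the local Langlands correspondence away from $p$ \cite{Car86,Tay89,Tay95}. At the places $v\mid p$ it is crystalline \cite{Bre99}. Its two Hodge--Tate weights at $\tau$ lie in $[0,k_0-1]$ and differ by $k_\tau-1$. We call a finite $G_v$-module \emph{crystalline} if it comes from a Fontaine--Laffaille module with weights in $[0,p-2]$. This class is closed under direct sums and subquotients, and it contains the finite quotients of lattices in $\rho_f$.

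Let $\ov\rho_\fm:G\to\GL_2(\bfF)$ be the semi-simple representation attached to $\fm$. We call $\fm$ \emph{Eisenstein} if $\ov\rho_\fm=\chi_1\oplus\chi_2$ is reducible. In this case put $\chi=\chi_1/\chi_2$, and let $J\subset\Sigma$ be the set of embeddings at which $\chi_1$ has the larger Fontaine--Laffaille weight. We order the two characters so that $\#J\geq d/2$ and put
$$\delta_+=\#J,\qquad\delta_-=d-\#J,\qquad e=(\delta_+-\delta_-)/2\in\bfZ_{\geq0}.$$

\begin{definition}
An Eisenstein maximal ideal is \emph{exceptional} if $\chi$ is a power of $\omega$.
\end{definition}

\begin{lemma}\label{inertia}
\begin{enumerate}[(i)]
\item If $\fm$ is Eisenstein, then $\chi$ is ramified at every $v\mid p$, and the characters $\chi$, $\chi^{-1}$, $\chi\omega$, $\chi^{-1}\omega$ are pairwise distinct.
\item If $\fm$ is exceptional, then $k$ is parallel and even, $J=\Sigma$ and $\chi=\omega^{k-1}$.
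\item If $\fm$ is not Eisenstein, then $\ov\rho_\fm$ remains irreducible over $F(\zeta_p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A product $\prod\omega_\tau^{a_\tau}$ over the fundamental characters of a given niveau, with all $|a_\tau|<p-1$, is trivial only if all $a_\tau$ vanish. On $I_v$ we have $\omega=\prod\omega_\tau$ and $\chi=\prod\omega_\tau^{a_\tau}$, where $\tau$ runs over the embeddings inducing $v$, and $a_\tau$ equals $k_\tau-1$ for $\tau\in J$ and $1-k_\tau$ otherwise. For $|j|\leq1$ we have $0<|2a_\tau+j|<p-1$. So $\chi^2\omega^j$ is ramified at $v$, which gives (i).

If $\chi=\omega^j$ with $|j|\leq(p-1)/2$, then $|a_\tau-j|<p-1$, so $a_\tau=j$ for all $\tau$. Moreover $j$ is odd because $\chi$ is odd. This gives (ii).

If (iii) fails, then $\ov\rho_\fm\cong\ov\rho_\fm\otimes\omega^{(p-1)/2}$. The ratio of the two characters of $I_v$ occurring in $\ov\rho_\fm$ then has order two. But this ratio is a product of fundamental characters (of niveau $[F_v:\bfQ_p]$ or twice that) with exponents $\pm(k_\tau-1)$, so its square is non-trivial.
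\end{proof}

The following is well known.
\begin{prop}\label{irred}
If $\fm$ is not Eisenstein, then $X_\fm$ is free over $\bfT_\fm$.
\end{prop}
\begin{proof}
By Lemma \ref{inertia}(iii) and the equality $[F(\zeta_p):F]=p-1$, Taylor--Wiles primes exist (\cite{Kis09}, Proposition 3.2.5). There is no ramification away from $p$, and the Fontaine--Laffaille lifting rings are formally smooth (\cite{CHT08}, section 2.4.1). So the patched deformation ring is a power series ring, and the freeness criterion of Diamond and Fujiwara applies (\cite{Dia97}, Theorem 2.1, \cite{Fuj06}).
\end{proof}

\section{Deformation rings}\label{sDef}
In sections \ref{sDef}--\ref{sPatch} we fix an Eisenstein maximal ideal $\fm$ which is not exceptional. We write $\ov\rho=\diag(\chi_1,\chi_2)$ and fix a complex conjugation $\kappa$. Note that $\chi(\kappa)=-1$, and that no eigenform belonging to $\fm$ factors through $\det$.

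\subsection{Graded deformations}
By a \emph{grading} on a complete local Noetherian $\Oo$-algebra $A$ we mean compatible $\bfZ$-gradings on the $\Oo$-algebras $A/\fm_A^n$. We write $A_j$ for the inverse limit of their parts of degree $j$. A matrix in $M_2(A)$ is \emph{graded} if its entries have degrees $\bsmat0&1\\-1&0\esmat$, and a lift of $\ov\rho$ is graded if all its values are.

Let $Q$ be a finite set of primes $\fq$ with $N\fq\equiv1\pmod p$ and $\chi(\Frob_\fq)\neq1$. Let $A_Q$ be the ring representing the lifts $\rho$ of $\ov\rho$ to $G_Q$ which have determinant $\xi\epsilon$, are crystalline at all $v\mid p$ and have $\rho(\kappa)$ diagonal. For $v\mid p$ let $A_v$ represent the crystalline lifts of $\ov\rho|_{G_v}$ with determinant $\xi\epsilon$. Conjugation by the diagonal torus fixes $\ov\rho$ and preserves these conditions, also after extending $\Oo$. Hence $A_Q$ and $A_v$ are graded, and graded homomorphisms out of them correspond to graded lifts.

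We have $\ad^0\ov\rho=\bfF\oplus\chi\oplus\chi^{-1}$. By \cite{CHT08}, section 2.4.1, the ring $A_v$ is formally smooth. The crystalline classes in $H^1(G_v,\bfF)$ are the unramified ones, and those in $H^1(G_v,\chi^{\pm1})$ form a subspace of dimension $\delta_{v,\pm}$. Here $\delta_{v,+}$ (resp.\ $\delta_{v,-}$) is the number of embeddings inducing $v$ which lie (resp.\ do not lie) in $J$. Thus $A_v$ is a power series ring in one variable of degree $0$ and $1+\delta_{v,\pm}$ variables of degree $\pm1$.

\subsection{Selmer groups}
Let $H^1_f(F,\chi^{\pm1})\subset H^1(G,\chi^{\pm1})$ be the group of classes which are crystalline at all $v\mid p$. Let $n_\pm$ be its dimension and $r_\pm$ the dimension of the dual Selmer group. Ribet's lemma (\cite{Rib76}, Proposition 2.1), applied to an eigenform in $X_\fm$, shows that $n_\pm\geq1$. For $\fq\in Q$ all the groups $H^i(G_\fq,\chi^{\pm1})$ vanish, so replacing $G$ with $G_Q$ does not change $n_\pm$ or $r_\pm$.

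Recall the Greenberg--Wiles formula (\cite{DDT}, section 2.3) for a finite $\bfF[G_Q]$-module $W$ with local conditions $L_v$:
\begin{equation}\label{GW}
h^1_L(W)-h^1_{L^\perp}(W^\vee(1))=h^0(W)-h^0(W^\vee(1))+\sum_v\bigl(\dim L_v-h^0(G_v,W)\bigr).
\end{equation}
As $\chi$ is totally odd and not a power of $\omega$, it gives
\begin{equation}\label{nr}
n_\pm-r_\pm=\delta_\pm.
\end{equation}

\subsection{Auxiliary primes}
Choose bases $(\beta_i)$ of $H^1_f(F,\chi)$ and $(\gamma_j)$ of $H^1_f(F,\chi^{-1})$, represented by the unique cocycles vanishing at $\kappa$. Let $b=(b_1,\dots,b_{n_+})$ and $c=(c_1,\dots,c_{n_-})$ be columns of variables of degree $1$ and $-1$ respectively. Over $\mD=\bfF[b,c]/(b,c)^2$ we have the graded lift
$$\rho_\mD=\begin{bmatrix}1&\sum b_i\beta_i\\ \sum c_j\gamma_j&1\end{bmatrix}\ov\rho.$$
Let $\mE$ be the space of graded matrices of trace zero in $M_2(\mD)$, on which $G$ acts through conjugation by $\rho_\mD$. It is an extension
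\begin{equation}\label{univ}
0\to\chi^{\oplus n_+}\oplus(\chi^{-1})^{\oplus n_-}\to\mE\to\bfF\to0
\end{equation}
whose class has components $-2\beta_i$ and $2\gamma_j$. Put $\mF=\mE^\vee(1)$ and $q=\dim H^1(G,\mF)$.

\begin{lemma}\label{primes}
For each $n\geq1$ there is a set $Q_n$ of $q$ primes $\fq$, with $N\fq\equiv1\pmod{p^n}$ and $\chi(\Frob_\fq)\neq1$, such that the map $H^1(G,\mF)\to\bigoplus_{\fq\in Q_n}H^1(G_\fq,\mF)$ is injective. The corresponding map for $\bfF(1)$ is then injective as well.
\end{lemma}
\begin{proof}
The module $\mF$ contains $\bfF(1)$, and the quotient is a sum of copies of the non-trivial characters $\chi^{\mp1}\omega$. So $H^1(G,\bfF(1))$ injects into $H^1(G,\mF)$, which proves the last statement. For the first it suffices to find, for each cocycle $y$ with non-zero class, a prime of the required kind at which the class of $y$ is non-zero.

Let $L$ be the abelian extension of $F$ cut out by $\chi$ and $\mu_{p^n}$, and let $H\subset G$ be the subgroup fixing $L$. For a non-trivial character $\psi:\Gal(L/F)\to\bfF^\times$ we have $H^1(\Gal(L/F),\psi)=0$. So restriction embeds $H^1(G,\psi)$ into the $\psi$-eigenspace of $\Hom(H,\bfF)$. Since $\chi$ has order prime to $p$ and is not a power of $\omega$, there is $\sigma\in G$ fixing $\mu_{p^n}$ with $\chi(\sigma)\neq1$. Every $\sigma'\in H\sigma$ satisfies
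$$\mF=\bfF(1)\oplus(\sigma'-1)\mF.$$
By the Chebotarev density theorem it is enough to find $\sigma'\in H\sigma$ with $y(\sigma')\notin(\sigma'-1)\mF$.

Let $y_i$ ($1\leq i\leq n_++n_-$) be the components of $y$ in $\mF/\bfF(1)$. Suppose first that they are all coboundaries. Then we may assume that $y$ takes values in $\bfF(1)$, and there is $h_0\in H$ with $y(h_0)\neq0$. As $y(h_0\sigma)=y(h_0)+y(\sigma)$, one of $\sigma$, $h_0\sigma$ will do.

Suppose now that some $y_i$ is not a coboundary. An element $g\in H$ acts on $w\in\mF$ by $gw=w+\sum\theta_i(g)w_i$. Here the sum lies in $\bfF(1)$, the $w_i$ are the components of $w$ in $\mF/\bfF(1)$, and the $\theta_i$ are non-zero multiples of the restrictions of $\beta_1,\dots,\beta_{n_+},\gamma_1,\dots,\gamma_{n_-}$. So for $g,h\in H$ the commutator $[g,h]$ acts trivially on $\mF$, and
$$y([g,h])=y(gh)-y(hg)=\sum_i\bigl(\theta_i(g)y_i(h)-\theta_i(h)y_i(g)\bigr)\in\bfF(1).$$
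The $\theta_i$ are linearly independent and lie in the eigenspaces of $\Hom(H,\bfF)$ for $\chi^{\pm1}$. The $y_i|_H$ are not all zero and lie in the eigenspaces for $\chi^{\pm1}\omega$. By Lemma \ref{inertia}(i) we get $\sum\theta_i\wedge y_i|_H\neq0$. Hence some commutator $h_0$ has $y(h_0)\neq0$. The elements $\sigma$ and $h_0\sigma$ act in the same way on $\mF$, and $y(h_0\sigma)-y(\sigma)=y(h_0)\notin(\sigma-1)\mF$. So again one of them will do.
\end{proof}

\subsection{A presentation of $A_Q$}
Let $Q=Q_n$. The degree zero part of the tangent space of $A_Q/\varpi$ is the group of homomorphisms $G_Q\to\bfF$ unramified at $p$. By \eqref{GW} and Lemma \ref{primes} its dimension is $n_0=q+1-d$. So we may write
$$A_Q=P/I,\qquad P=\Oo[[t_1,\dots,t_{n_0},b,c]],$$
where the $t_i$ have degree $0$, the ideal $I\subset(\varpi,\fm_P^2)$ is homogeneous, and the universal lift specializes to $\rho_\mD$ over $P/(\varpi,t,\fm_P^2)=\mD$.

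\begin{lemma}\label{obstruction}
The part of $I/\fm_PI$ of degree $\pm1$ has dimension at most $r_\pm$.
\end{lemma}
\begin{proof}
This is the usual obstruction argument (cf.\ \cite{CHT08}, sections 2.2 and 2.3), carried out in one degree. Let $j=\pm1$. Let $H^2_f(\chi^j)$ be the second cohomology group of the Selmer complex of $\chi^j$ for $G_Q$, with the crystalline conditions at $p$. Its classes are represented by global $2$-cocycles together with trivializations at the places $v\mid p$. As the local cohomology at $Q$ vanishes, Poitou--Tate duality gives $\dim H^2_f(\chi^{\pm1})=r_\pm$.

A non-zero functional $u$ on $(I/\fm_PI)_j$ defines a graded quotient $A'$ of $P$ which is an extension of $A_Q$ by a copy of $\bfF$ in degree $j$. Lift the universal representation to a continuous map $\rho'$ from $G_Q$ to the graded matrices over $A'$. The $2$-cocycle $\rho'(g)\rho'(h)\rho'(gh)^{-1}-1$ is graded and has entries of degree $j$, so it takes values in $\chi^j$. As $A_v$ is a power series ring in homogeneous variables, there is a graded crystalline lift to $A'$ at each $v\mid p$, and this trivializes the cocycle at $v$. We obtain a class in $H^2_f(\chi^j)$ depending linearly on $u$.

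If this class vanishes, then $\rho'$ can be corrected to a graded crystalline lift, which we may conjugate so that $\rho'(\kappa)$ is diagonal. This yields a section of $A'\to A_Q$, which is impossible because $I\subset(\varpi,\fm_P^2)$.
\end{proof}

\begin{prop}\label{presentation}
Let $\Phi^\pm$ be $r_\pm\times n_\pm$ matrices of variables of degree $0$, and put $s=n_0-n_+r_+-n_-r_-$. Then $s\geq0$, and for every $n$ there is a graded surjection
$$A_\infty:=\Oo[[z_1,\dots,z_s,\Phi^+,\Phi^-,b,c]]/(\Phi^+b,\Phi^-c)\twoheadrightarrow A_{Q_n},$$
where the $z_i$ have degree $0$.
\end{prop}
\begin{proof}
By Lemma \ref{obstruction} the ideal $I$ is generated by $r_+$ elements of degree $1$, by $r_-$ elements of degree $-1$, and by homogeneous elements of other degrees. We can write the generators of degree $1$ and $-1$ as the entries of $\phi^+b$ and $\phi^-c$, where $\phi^\pm$ are $r_\pm\times n_\pm$ matrices over the maximal ideal of $P_0$. Their terms linear in $t$, reduced modulo $\varpi$, define a linear map
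$$\lambda:\bfF^{n_0}\to M_{r_+\times n_+}(\bfF)\oplus M_{r_-\times n_-}(\bfF).$$
It suffices to show that $\lambda$ is surjective. Indeed, the entries of $\phi^\pm$, together with $s$ of the $t_i$ and with $b$ and $c$, then form a system of coordinates on $P$. To find the rank of $\lambda$ we compute in two ways the dimension of the space $W$ of graded homomorphisms $A_Q\to\mD[\varepsilon]$ lifting $A_Q\to\mD$. Here $\varepsilon^2=0$ and $\deg\varepsilon=0$.

A graded lift of $P\to\mD$ is given by
$$t\mapsto\varepsilon x,\qquad b\mapsto(1+\varepsilon u)b,\qquad c\mapsto(1+\varepsilon u')c,$$
with $x\in\bfF^{n_0}$ and square matrices $u,u'$ over $\bfF$. It kills all elements of degree different from $0,\pm1$. It kills the generators of $I$ of degree $0$, as these lie in the ideal generated by $\varpi$ and the $t_it_j$ and $b_ic_j$. It kills $\phi^+b$ and $\phi^-c$ exactly when $\lambda(x)=0$. Thus
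\begin{equation}\label{count1}
\dim W=n_+^2+n_-^2+\dim\ker\lambda.
\end{equation}

On the other hand, the elements of $W$ are the lifts $(1+\varepsilon\varphi)\rho_\mD$, where $\varphi\in Z^1(G_Q,\mE)$ satisfies $\varphi(\kappa)=0$ and $\varphi|_{G_v}\in Z_v$ for all $v\mid p$. Here $Z_v\subset Z^1(G_v,\mE)$ is the space of graded $\Oo$-derivations $A_v\to\mD$. It contains the coboundaries and has dimension $1+n_+(1+\delta_{v,+})+n_-(1+\delta_{v,-})$. Its image $L_v$ in $H^1(G_v,\mE)$ therefore satisfies
$$\dim L_v-h^0(G_v,\mE)=\dim Z_v-\dim\mE=n_+\delta_{v,+}+n_-\delta_{v,-}.$$
Apply \eqref{GW} to $\mE$, with these conditions at $p$ and with no condition at $Q$. Each prime of $Q$ contributes $1$ and each real place contributes $-1$. We have $h^0(\mF)=0$, and $h^0(\mE)=0$ because \eqref{univ} does not split. The dual Selmer group vanishes by Lemma \ref{primes}. Hence $h^1_L(\mE)=n_+\delta_++n_-\delta_-+q-d$.

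The corresponding cocycles form a space of dimension $h^1_L(\mE)+\dim\mE$. Evaluation at $\kappa$ maps it onto the $(-1)$-eigenspace of $\kappa$, which has dimension $\dim\mE-1$. So
$$\dim W=h^1_L(\mE)+1=n_+\delta_++n_-\delta_-+n_0.$$
Comparing with \eqref{count1} and using \eqref{nr}, we find that $\lambda$ has rank $n_+r_++n_-r_-$.
\end{proof}

\section{The ring $R$ and its canonical module}\label{sR}
Let $R_\infty$ be the degree zero part of $A_\infty$. Put
$$\Lambda^+=\Oo[\Phi^+,b]/(\Phi^+b),\qquad\Lambda^-=\Oo[\Phi^-,c]/(\Phi^-c),$$
and let $\Lambda^\pm_j$ be the part which is homogeneous of order $j$ in $b$ (resp.\ $c$). In particular $\Lambda^\pm_j=0$ for $j<0$. Then $R_\infty$ is the completion of $\bigoplus_{m\geq0}\Oo[z]\otimes\Lambda_m^+\otimes\Lambda_m^-$ at the maximal ideal generated by $\varpi$, $z$, $\Phi^\pm$ and the ideal $\fx=(b_ic_j)_{i,j}$.

Let $Y_\pm=\operatorname{Proj}\Lambda^\pm\subset\bfA_\Oo^{r_\pm n_\pm}\times\bfP_\Oo^{n_\pm-1}$. This is a vector bundle of rank $r_\pm(n_\pm-1)$ over $\bfP_\Oo^{n_\pm-1}$. It is cut out by a regular sequence of $r_\pm$ sections of the twisting sheaf $\sO(1)$, so its canonical bundle is $\sO(-\delta_\pm)$.

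\begin{lemma}\label{cohomology}
If $j>-\delta_\pm$, then $R\Gamma(Y_\pm,\sO(j))=\Lambda_j^\pm$. If $j=\delta_\pm=0$, then the higher cohomology of $\sO(j)$ vanishes and $H^0$ is a quotient of $\Lambda^\pm_0$.
\end{lemma}
\begin{proof}
We drop the signs. The Koszul resolution of $\sO(j)|_Y$ has a sum of copies of $\sO(j-i)$ in degree $-i$, for $0\leq i\leq r$. If $j>-\delta$, then $j-i>-n$ for all these $i$. So the terms have no higher cohomology, and their sections are the forms of order $j-i$. This proves the first claim. If $j=\delta=0$, the only contributions are $H^0(\sO)=\Lambda_0$ in total degree $0$ and $H^{n-1}(\sO(-n))$ in total degree $-1$.
\end{proof}

Put $Y=\bfA_\Oo^s\times Y_+\times Y_-$ and let $\mY=\Spec_Y\bigoplus_{m\geq0}\sO(m,m)$ be the total space of $\sO(-1,-1)$. The scheme $\mY$ is integral and smooth over $\Oo$, with canonical bundle $K=\sO(1-\delta_+,1-\delta_-)$. Its dimension is
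$$2+s+(r_++1)(n_+-1)+(r_-+1)(n_--1)=n_0+d=q+1.$$
For $j\geq0$ put
$$N_j^\circ=H^0(\mY,\sO(0,j))=\bigoplus_{m\geq0}\Oo[z]\otimes H^0(Y_+,\sO(m))\otimes H^0(Y_-,\sO(m+j)).$$
By Lemma \ref{cohomology} the $m$th summand is $\Oo[z]\otimes\Lambda_m^+\otimes\Lambda^-_{m+j}$, except that for $m=j=0$ it may be a quotient of this module. Let $R^\circ=N_0^\circ$. Write $R$ and $N_j$ for the completions of $R^\circ$ and $N_j^\circ$ at the maximal ideal above.

\begin{prop}\label{ring}
\begin{enumerate}[(i)]
\item The ring $R$ is a normal Cohen--Macaulay domain of dimension $q+1$. It is the quotient of $R_\infty$ by an ideal which is annihilated by $\fx$, and $\dim R_\infty/\fx\leq q$.
\item The module $N_{2e}$ is a canonical module of $R$, and $\Hom_R(N_e,N_{2e})\cong N_e$.
\item Each $N_j$ has rank one, and $N_j/\fm_RN_j\cong\Sym^j\bfF^{n_-}$. The multiplication map $N_e\otimes_RN_e\to N_{2e}$ is surjective.
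\item The divisor class group of $R$ has no $2$-torsion.
\end{enumerate}
\end{prop}
\begin{proof}
The map $\pi:\mY\to\Spec R^\circ$ is projective. The preimage of the open set $b_ic_j\neq0$ is affine, so $\pi$ is an isomorphism outside $V(\fx)$. The preimage of $V(\fx)$ is the zero section $Z\cong Y$. Thus $R^\circ$ is a normal domain of dimension $q+1$, and by excellence so is $R$. The kernel of $R_\infty\to R$ comes from the summand $m=0$ alone, so it is annihilated by $\fx$. Also $R_\infty/\fx=\Oo[[z,\Phi^\pm]]$ has dimension $n_0+1=q+2-d\leq q$.

The module $N_j$ has rank one because $\pi$ is birational. It is generated by the monomials of order $j$ in $c$. These are independent modulo $\fm_R$, since the relations $\Phi^+b$ and $\Phi^-c$ have their coefficients in $\fm_R$. This proves (iii).

Let $0\leq j\leq2e$. By Lemma \ref{cohomology} and the K\"unneth formula, $R\Gamma(\mY,\sO(0,j))=N_j^\circ$. Writing $i=m+1-\delta_+$, we also have
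$$R\Gamma(\mY,K(0,-j))=\bigoplus_{i>-\delta_+}\Oo[z]\otimes R\Gamma(Y_+,\sO(i))\otimes^LR\Gamma(Y_-,\sO(i+2e-j)).$$
The terms with $i<0$ vanish by Lemma \ref{cohomology}, and all $i\geq0$ occur because $\delta_+\geq1$. So this complex is $N^\circ_{2e-j}$. By Grothendieck duality for $\pi$, the dual of $N^\circ_j$ with respect to a suitably shifted dualizing complex of $R^\circ$ is $N^\circ_{2e-j}$. For $j=0$ this says that $R^\circ$ is Cohen--Macaulay with canonical module $N_{2e}^\circ$. The case $j=e$ then completes the proof of (i) and (ii).

For (iv) let $\hat\mY$ and $\hat Z$ be the base changes to $R$. They are regular and proper over $R$. Both have the connected reduced closed fiber $\bfP=\bfP_\bfF^{n_+-1}\times\bfP_\bfF^{n_--1}$, so both are irreducible. The only divisor which $\hat\mY\to\Spec R$ can contract is $\hat Z$, whose ideal sheaf is $\sO(1,1)$. Hence $\Cl(R)$ is either $\Pic(\hat\mY)$ or $\Pic(\hat\mY)/\langle\sO(1,1)\rangle$.

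The bundles $\sO(i,j)$ split the restriction map to $\Pic(\bfP)$, so $\Pic(\hat\mY)=\Pic(\bfP)\oplus C$, where $C$ is the kernel of restriction. The groups $\Pic(\bfP)$ and $\Pic(\bfP)/\langle\sO(1,1)\rangle$ are torsion-free. It remains to consider $C$. For consecutive infinitesimal neighborhoods $\bfP_n\subset\bfP_{n+1}$ of $\bfP$, the kernel of $\Pic(\bfP_{n+1})\to\Pic(\bfP_n)$ is a quotient of an $\bfF$-vector space. As $p$ is odd, an element of $C$ killed by $2$ is trivial on every $\bfP_n$. It is therefore trivial by Grothendieck's existence theorem.
\end{proof}

\begin{cor}\label{root}
Let $\omega_R$ be a canonical module of $R$ and let $N$ be a finitely generated $R$-module of rank one. Let $\mu:N\otimes_RN\to\omega_R$ be a map which induces an isomorphism $N\cong\Hom_R(N,\omega_R)$. Then $N\cong N_e$ and $\mu$ is surjective.
\end{cor}
\begin{proof}
The modules $N$ and $N_e$ are reflexive, and $2[N]=[\omega_R]=2[N_e]$ in $\Cl(R)$. So $N\cong N_e$. The module $\Hom_R(N\otimes_RN,\omega_R)\cong\End_R(N)=R$ is generated by $\mu$. By Proposition \ref{ring}(iii) it contains a surjection, so $\mu$ is surjective.
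\end{proof}

\section{Patching at an Eisenstein ideal}\label{sPatch}
Let $Q=Q_n$. Let $\Delta_\fq$ be the maximal $p$-quotient of $(\Oo_F/\fq)^\times$ and put $\Delta_Q=\prod_{\fq\in Q}\Delta_\fq$. Let $U_0(Q)$ consist of the $u\in\GL_2(\hat\Oo_F)$ which are upper triangular modulo each $\fq\in Q$. Let $U_1(Q)$ be the kernel of the map $U_0(Q)\to\Delta_Q$ given by $u\mapsto u_{11}/u_{22}$. Let $X_Q$ be the localization of $X(U_1(Q))$ at the ideal generated by $\varpi$, the operators $T_{\mathfrak l}-\tr\ov\rho(\Frob_{\mathfrak l})$ for $\mathfrak l\nmid p$, $\mathfrak l\notin Q$, and the operators $U_\fq-\chi_1(\Frob_\fq)$ for $\fq\in Q$. Let $\bfT_Q\subset\End_\Oo(X_Q)$ be the reduced local $\Oo$-algebra generated by these $T_{\mathfrak l}$.

\begin{lemma}\label{TW}
\begin{enumerate}[(i)]
\item The group $\Delta_Q$ acts on $X_Q$ through $\bfT_Q$.
\item The module $X_Q$ is free over $\Oo[\Delta_Q]$. Its coinvariants are isomorphic to $X_\fm$, compatibly with a surjection $\bfT_Q\to\bfT_\fm$.
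\item There is a perfect $\Oo[\Delta_Q]$-bilinear pairing $X_Q\times X_Q\to\Oo[\Delta_Q]$ for which $\bfT_Q$ is self-adjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
These are the standard facts of \cite{Tay06}, section 2. We recall the arguments in order to show that the irreducibility of $\ov\rho$ is not needed.

Let $f$ be an eigenform in $X_Q\otimes\ov{\bfQ}_p$. It does not factor through $\det$, as $\fm$ is not exceptional. Since $N\fq\equiv1$ and $\chi(\Frob_\fq)\neq1$, the restriction $\rho_f|_{G_\fq}$ is a sum of two tame characters. By local-global compatibility, for $\delta\in\Delta_\fq$ the operator $\delta U_\fq$ acts through the root lifting $\chi_1(\Frob_\fq)$ of the characteristic polynomial of a lift of Frobenius, which depends only on $\delta$. This polynomial has coefficients in $\bfT_Q$, so (i) follows from Hensel's lemma.

As the groups $\Gamma_g$ have order prime to $p$, the module $X(U_1(Q))$ is free over $\Oo[\Delta_Q]$, with coinvariants $X(U_0(Q))$. We remove the primes $\fq\in Q$ from the level one at a time. Let $\alpha_1,\alpha_2$ be the roots of the Hecke polynomial at $\fq$ which lift $\chi_1(\Frob_\fq)$ and $\chi_2(\Frob_\fq)$. The map $f\mapsto(U_\fq-\alpha_2)f$ sends the localized module of level prime to $\fq$ to the localized module of level $U_0(\fq)$. Its composite with the trace is the unit $N\fq\,\alpha_1-\alpha_2$. The two modules have the same rank, because no twist of the Steinberg representation occurs at $\fq$. This proves (ii).

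The element $w=\prod_{\fq\in Q}\bsmat0&1\\\varpi_\fq&0\esmat$ normalizes $U_1(Q)$. The operators $T_{\mathfrak l}$, $U_\fq$ and $\delta$ are self-adjoint for the perfect pairing $\langle f,wf'\rangle$. So $\sum_{\delta\in\Delta_Q}\langle f,w\delta f'\rangle\delta^{-1}$ is a pairing as in (iii).
\end{proof}

The next lemma uses the lattices of \cite{BC09}, Chapter 1.

\begin{lemma}\label{RtoT}
There is a surjection of $\Oo$-algebras $(A_Q)_0\to\bfT_Q$.
\end{lemma}
\begin{proof}
Let $\rho=(\rho_{ij}):G_Q\to\GL_2(\bfT_Q\otimes E)$ be the product of the representations $\rho_f$, written in a basis in which $\rho(\kappa)$ is the diagonal lift of $\ov\rho(\kappa)$ with entries $\pm1$. Its trace takes values in $\bfT_Q$. Comparing $\tr\rho(g)$ with $\tr\rho(\kappa g)$, we see that $\rho_{ii}$ takes values in $\bfT_Q$ and reduces to $\chi_i$. Let $B$ and $C$ be the $\bfT_Q$-modules generated by the values of $\rho_{12}$ and $\rho_{21}$. They are finitely generated by compactness. The identity $\rho_{12}(g)\rho_{21}(h)=\rho_{11}(gh)-\rho_{11}(g)\rho_{11}(h)$ shows that $BC\subset\fm_{\bfT_Q}$.

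Let $x$ be a variable of degree $1$, and consider the graded ring
$$\mA=\bfT_Q[Bx,Cx^{-1}]\subset(\bfT_Q\otimes E)[x,x^{-1}]$$
with its maximal ideal $\fM=(\fm_{\bfT_Q},Bx,Cx^{-1})$. We have $\mA_0=\bfT_Q$. The conjugate of $\rho$ by $\diag(x,1)$ is a graded representation over $\mA$ which reduces to $\ov\rho$. As a $G_Q$-module, $\mA^2$ is the direct sum of the modules $\mA_{j+1}\oplus\mA_j$, each of which is a stable lattice in $\rho$. Hence $(\mA/\fM^l)^2$ is crystalline for every $l$, and we obtain compatible graded maps $A_Q\to\mA/\fM^l$. Their degree zero parts converge to a map $(A_Q)_0\to\bfT_Q$. Its image contains all traces, so it is surjective.
\end{proof}

\begin{thm}\label{local}
Let $\fm$ be Eisenstein and not exceptional. Then $\Theta_\fm$ is surjective, and
$$X/\fm X\cong\Sym^e\bfF^{n_-},\qquad\mM/\fm\mM\cong\Sym^{2e}\bfF^{n_-}.$$
\end{thm}
\begin{proof}
Let $S=\Oo[[y_1,\dots,y_q]]$ and $\fa=(y_1,\dots,y_q)$. For each $n$ choose a surjection $S\to\Oo[\Delta_{Q_n}]$ which sends the elements $1+y_i$ to generators of the groups $\Delta_\fq$. Proposition \ref{presentation} and Lemma \ref{RtoT} give a surjection $R_\infty\to\bfT_{Q_n}$, and we lift $S\to\bfT_{Q_n}$ to a map $S\to R_\infty$.

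For $l\leq n$ the reduction of $X_{Q_n}$ modulo $\mathfrak b_l=(\varpi^l,(1+y_i)^{p^l}-1)$ is free of fixed rank over the finite ring $S/\mathfrak b_l$. So for each $l$ there are only finitely many possibilities for this reduction together with its $R_\infty$-action, its pairing and its map to $X_\fm/\varpi^l$. The usual diagonal argument (\cite{Dia97}, proof of Theorem 2.1) now produces:
\begin{itemize}
\item a homomorphism $S\to R_\infty$ and a surjection $R_\infty\to\bfT_\fm$;
\item an $R_\infty$-module $X_\infty$, finite and free over $S$, with an $R_\infty$-linear isomorphism $X_\infty/\fa X_\infty\cong X_\fm$;
\item a perfect $S$-bilinear pairing $\{\ ,\ \}:X_\infty\times X_\infty\to S$ for which $R_\infty$ is self-adjoint.
\end{itemize}

Every non-zero submodule of $X_\infty$ has support of dimension $q+1$. By Proposition \ref{ring}(i), the action of $R_\infty$ therefore factors through $R$, and $X_\infty$ is a torsion-free $R$-module. Its fiber at the prime of $R$ defined by an eigenform in $X_\fm$ is one-dimensional, so its rank is one. The ring $R$ embeds in $\End_S(X_\infty)$, so it is finite over $S$. Being Cohen--Macaulay of dimension $q+1$, it is free over $S$. Hence $\omega_R=\Hom_S(R,S)$ is a canonical module, and $\omega_R/\fa\omega_R=\Hom_\Oo(R/\fa R,\Oo)$.

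Since $\Hom_R(X_\infty,\omega_R)=\Hom_S(X_\infty,S)$, Corollary \ref{root} applies to the map $\mu$ which sends $f\otimes f'$ to $r\mapsto\{rf,f'\}$. We conclude that $X_\infty\cong N_e$ and that $\mu$ is surjective. Reducing modulo $\fa$ gives a surjection
$$X_\fm\otimes X_\fm\to\Hom_\Oo(R/\fa R,\Oo).$$
As $R$ acts on $X_\fm$ through $\bfT_\fm$, its image lies in the submodule $\Hom_\Oo(\bfT_\fm,\Oo)=\mM_\fm$. So $\omega_R/\fa\omega_R=\mM_\fm$, and the map is onto $\mM_\fm$. The reduction of $\{\ ,\ \}$ and the pairing \eqref{pairing} are both perfect and make $\bfT_\fm$ self-adjoint, so they differ by a $\bfT_\fm$-linear automorphism of $X_\fm$. Hence $\Theta_\fm$ is surjective. The remaining assertions follow from Proposition \ref{ring}(ii) and (iii).
\end{proof}

\section{Exceptional ideals}\label{sExc}
In this section $\fm$ is exceptional. So $k$ is parallel and even, $\chi=\omega^{k-1}$, and $\chi_2$ is unramified at all finite places. We use the following consequence of the main conjecture proved by Wiles \cite{Wil90}, which holds because $p-1\nmid k$:
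\begin{equation}\label{wiles}
\length_\Oo H^2(G,\Oo(k))=\val_\varpi\zeta_F(1-k).
\end{equation}

\begin{prop}\label{exc1}
If $p\nmid\zeta_F(1-k)$, then $X_\fm$ is free over $\bfT_\fm$.
\end{prop}
\begin{proof}
Suppose that some eigenform in $X_\fm$ does not factor through $\det$. Ribet's lemma gives a non-zero crystalline class in $H^1(G,\bfF(1-k))$. It is trivial at all $v\mid p$, because $J=\Sigma$. By Poitou--Tate duality $H^2(G,\bfF(k))=H^2(G,\Oo(k))/\varpi$ is non-zero, contrary to \eqref{wiles}. So $k=2$ and every eigenform in $X_\fm$ is a multiple of some $\psi\circ\det$, where $\psi^2=\xi$ and $\psi$ lifts $\chi_2$. As $p$ is odd, there is only one such $\psi$. Thus $X_\fm$ has rank one and $\bfT_\fm=\Oo$.
\end{proof}

For real quadratic fields we can go further, by a numerical argument of the kind used in \cite{SW97} and \cite{WWE20}.

\begin{prop}\label{exc2}
If $d=2$, $k=2$ and $p\nmid h_F$, then $X_\fm$ is free over $\bfT_\fm$.
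\end{prop}
\begin{proof}
The character $\xi$ has order prime to $p$, so it is the square of the Teichm\"uller lift of $\chi_2$. After twisting we may assume that $\xi=1$ and $\chi_2=1$. Then $X_\fm$ contains the constant function $\mathbf 1$. Let $I\subset\bfT_\fm$ be its annihilator. Recall that $X_\fm$ and $\bfT_\fm$ have the same $\Oo$-rank. By Diamond's criterion (\cite{Dia97}, Theorem 2.4), $X_\fm$ is then free provided that
\begin{equation}\label{criterion}
\length_\Oo I/I^2\leq\length_\Oo X_\fm/(X_\fm[I]+X_\fm[\Ann I]).
\end{equation}
The module on the right is $X_\fm/(\Oo\mathbf 1\oplus\mathbf 1^\perp)\cong\Oo/\langle\mathbf 1,\mathbf 1\rangle$. Eichler's mass formula gives $\langle\mathbf 1,\mathbf 1\rangle=\frac12\zeta_F(-1)$.

Define $\rho$, $B$ and $C$ for $\bfT_\fm$ as in the proof of Lemma \ref{RtoT}, taking $\epsilon\oplus1$ for the eigenform $\mathbf 1$. Then $BC\subset I$. Modulo $BC$ the entry $\rho_{22}$ is a character lifting the trivial one. It occurs as a quotient of the lattice $B\oplus\bfT_\fm$, so it is crystalline of weight $0$ and hence everywhere unramified. As $p\nmid h_F$, it is trivial. Therefore $\tr\rho\equiv1+\epsilon$ modulo $BC$, which gives $I=BC$.

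Composing a functional on $B$ with $\rho_{12}$ yields a cocycle that vanishes at $\kappa$. This gives an injection of $\Hom(B/\fm B,\bfF)$ into the group of crystalline classes in $H^1(G,\bfF(1))$ (cf.\ \cite{BC09}, Theorem 1.5.5). As $p\nmid h_F$, Kummer theory identifies that group with $\Oo_F^\times\otimes\bfF$, which is one-dimensional. So $B$ is cyclic, and $I/I^2$ is a quotient of $C/IC$.

In the same way $\Hom_\Oo(C/IC,E/\Oo)$ injects into $H^1(G,E/\Oo(-1))$. The classes obtained come from finite flat extensions of $(\Oo/\varpi^l)(1)$ by $\Oo/\varpi^l$, and the connected-\'etale sequence splits these at each $v\mid p$. By Poitou--Tate duality the group of classes trivial at $p$ is dual to a submodule of $H^2(G,\Oo(2))$. So \eqref{wiles} gives $\length_\Oo C/IC\leq\val_\varpi\zeta_F(-1)$, and \eqref{criterion} follows.
\end{proof}

\section{Main result}\label{sMain}
Let $F$ be a totally real field of even degree $d$ and let $D$ be the totally definite quaternion algebra over $F$ which is split at all finite places. Let $k=(k_\tau)$ be a weight, with all $k_\tau\geq2$ of the same parity. Let $p>2\max k_\tau$ be a prime which is unramified in $F$. Let $X$, $\bfT$ and $\mM$ be the modules of quaternionic forms, Hecke operators and integral Hilbert modular forms of level one, weight $k$ and central character $\xi$ defined in section \ref{sTheta}.

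\begin{thm}\label{main1}
Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $k$ is not parallel, or $k$ is parallel and odd;
\item $k$ is parallel and even, and $p\nmid\zeta_F(1-k)$;
\item $F$ is real quadratic, $k=2$ and $p\nmid h_F$.
\end{enumerate}
Then $\Theta:X\otimes_\bfT X\to\mM$ is surjective. In particular, every Hilbert cusp form of level one, weight $k$ and character $\xi$ with Fourier coefficients in $\Oo$ is an $\Oo$-linear combination of theta series of $D$.
\end{thm}
\begin{proof}
We argue at each maximal ideal $\fm$ of $\bfT$. If $\fm$ is not Eisenstein, use Proposition \ref{irred}. If $\fm$ is Eisenstein and not exceptional, use Theorem \ref{local}. In case (a) there are no exceptional ideals, by Lemma \ref{inertia}(ii). In cases (b) and (c) they are covered by Propositions \ref{exc1} and \ref{exc2}.
\end{proof}

For $k=2$ and $\xi=1$ all the objects involved are defined over $\bfZ[1/6d_F]$. The theorem then shows that Hida's spanning result holds after inverting only $6d_F$ and the numerator of $\zeta_F(-1)$. If $F$ is real quadratic, it suffices to invert $6d_F$ and the primes which divide both this numerator and $h_F$.

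As in \cite{Man21}, surjectivity determines the endomorphisms of $X$ and the congruence ideals.

\begin{cor}
Under the hypotheses of Theorem \ref{main1} we have $\End_\bfT(X)=\bfT$. If $f\in X$ is an eigenform not divisible by $\varpi$, with eigencharacter $\lambda_f:\bfT\to\Oo$, then the congruence ideal $\lambda_f(\Ann_\bfT\ker\lambda_f)$ is generated by $\langle f,f\rangle$.
\end{cor}
\begin{proof}
The pairing \eqref{pairing} identifies $\End_\bfT(X)$ with $\Hom_\Oo(X\otimes_\bfT X,\Oo)$. As $\Theta$ is surjective with finite kernel, this is $\Hom_\Oo(\mM,\Oo)=\bfT$. Let $e_f\in\bfT\otimes E$ be the idempotent $f'\mapsto\langle f',f\rangle\langle f,f\rangle^{-1}f$. An element $a\in\Oo$ lies in the congruence ideal if and only if $ae_f\in\bfT$, that is, if and only if $ae_f$ preserves $X$. This holds exactly when $\langle f,f\rangle$ divides $a$.
\end{proof}

None of (a), (b), (c) is needed for the next result.

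\begin{thm}\label{main2}
Let $\fm$ be a maximal ideal of $\bfT$ with $\ov\rho_\fm=\chi_1\oplus\chi_2$, where $\chi_1/\chi_2$ is not a power of $\omega$. Suppose that $\chi_1$ has the larger weight at $d/2+e$ embeddings, with $e\geq0$, and put $n=\dim_\bfF H^1_f(F,\chi_2/\chi_1)$. Then $\Theta_\fm$ is surjective, and
$$\dim_\bfF X/\fm X=\binom{n+e-1}{e},\qquad\dim_\bfF\mM/\fm\mM=\binom{n+2e-1}{2e}.$$
Moreover, the following are equivalent: $\Theta_\fm$ is an isomorphism; $X_\fm$ is free over $\bfT_\fm$; $\bfT_\fm$ is Gorenstein; $e=0$ or $n=1$.
\end{thm}
\begin{proof}
The first statements are Theorem \ref{local}. The module $X_\fm$ is free exactly when the first binomial coefficient is $1$, and $\bfT_\fm$ is Gorenstein exactly when the second is $1$. Each of these conditions means that $e=0$ or $n=1$, and then $\Theta_\fm$ is an isomorphism. Suppose instead that $m=\dim X/\fm X\geq2$. Then $X_\fm\otimes_{\bfT_\fm}X_\fm$ needs $m^2$ generators. On the other hand $\mM_\fm$ needs at most $m(m+1)/2<m^2$, because $\Sym^{2e}\bfF^n$ is a quotient of $\Sym^2\Sym^e\bfF^n$. So $\Theta_\fm$ is not injective.
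\end{proof}

\begin{example}\label{ex}
Let $p=19$. The Jacobian $J_1(13)$ has a rational point of order $19$ \cite{MT73}. So there is a newform $f$ of weight $2$ and level $13$, whose character $\psi$ has order $6$, with residual representation $\ov\psi\omega\oplus1$ at a prime above $p$. Let $\psi'$ be an even character of order $6$ and conductor $37$, and let $F_0$ be the real sextic field cut out by $\psi\psi'$. Over $F_0$ the character $\psi$ is unramified and non-trivial.

Choose $t\geq1$ primes $\ell_1,\dots,\ell_t\equiv1\pmod{13\cdot19\cdot37}$. Let $F$ be the compositum of $F_0$ with a cyclic field of degree $19$ and conductor $\ell_1\cdots\ell_t$. The base change of $f$ to $F$ is a cusp form of level one. It defines a non-exceptional Eisenstein ideal $\fm$ with $\chi=\ov\psi\omega$, $d=114$ and $e=57$.

By \eqref{GW}, the classes in $H^1(F_0,\chi^{-1})$ which are trivial at $p$ and unramified outside the $\ell_i$ form a space of dimension at least $6t$. Restriction to $F$ is injective on this space, and it kills the tame ramification at the $\ell_i$. Hence $n\geq6t$ and $\dim X/\fm X\geq\binom{6t+56}{57}$. So the multiplicities are unbounded for fixed $p$, $d$ and $k$, and $\Theta$ is not injective for any of these fields.
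\end{example}

\begin{thebibliography}{WWE20}
\bibitem[BC09]{BC09} J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).
\bibitem[Bre99]{Bre99} C.~Breuil, \emph{Une remarque sur les repr\'esentations locales $p$-adiques et les congruences entre formes modulaires de Hilbert}, Bull. Soc. Math. France \textbf{127} (1999).
\bibitem[Car86]{Car86} H.~Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).
\bibitem[CHT08]{CHT08} L.~Clozel, M.~Harris, and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008).
\bibitem[DDT97]{DDT} H.~Darmon, F.~Diamond, and R.~Taylor, \emph{Fermat's last theorem}, in: Elliptic curves, modular forms and Fermat's last theorem, International Press, 1997.
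\bibitem[DS81]{DS81} C.~De Concini and E.~Strickland, \emph{On the variety of complexes}, Adv. Math. \textbf{41} (1981).
\bibitem[Dia97]{Dia97} F.~Diamond, \emph{The Taylor--Wiles construction and multiplicity one}, Invent. Math. \textbf{128} (1997).
\bibitem[DT26]{DT26} A.~Dotto and J.~A.~Thorne, \emph{On the modularity of residually reducible Galois representations of rank 2}, arXiv:2610.41764.
\bibitem[Eic73]{Eic73} M.~Eichler, \emph{The basis problem for modular forms and the traces of the Hecke operators}, Lecture Notes in Math. \textbf{320}, Springer, 1973.
\bibitem[Eme02]{Eme02} M.~Emerton, \emph{Supersingular elliptic curves, theta series and weight two modular forms}, J. Amer. Math. Soc. \textbf{15} (2002).
\bibitem[Fuj06]{Fuj06} K.~Fujiwara, \emph{Deformation rings and Hecke algebras in the totally real case}, arXiv:math/0602606.
\bibitem[Hid05]{Hid05} H.~Hida, \emph{The integral basis problem of Eichler}, Int. Math. Res. Not. (2005), no.~34.
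\bibitem[HPW26]{HPW26} C.~Hsu, A.~Pozzi, and C.~Wang-Erickson, \emph{Universal modularity conjectures for elliptic modular forms: obstructions}, arXiv:2612.04287.
\bibitem[JL70]{JL70} H.~Jacquet and R.~P.~Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. \textbf{114}, Springer, 1970.
\bibitem[Kem76]{Kem76} G.~Kempf, \emph{On the collapsing of homogeneous bundles}, Invent. Math. \textbf{37} (1976).
\bibitem[Kis09]{Kis09} M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. \textbf{170} (2009).
\bibitem[Man21]{Man21} J.~Manning, \emph{Patching and multiplicity $2^k$ for Shimura curves}, Algebra Number Theory \textbf{15} (2021).
\bibitem[Maz77]{Maz77} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977).
\bibitem[MT73]{MT73} B.~Mazur and J.~Tate, \emph{Points of order 13 on elliptic curves}, Invent. Math. \textbf{22} (1973).
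\bibitem[Rib76]{Rib76} K.~Ribet, \emph{A modular construction of unramified $p$-extensions of $\bfQ(\mu_p)$}, Invent. Math. \textbf{34} (1976).
\bibitem[Shi72]{Shi72} H.~Shimizu, \emph{Theta series and automorphic forms on $\GL_2$}, J. Math. Soc. Japan \textbf{24} (1972).
\bibitem[SW97]{SW97} C.~Skinner and A.~Wiles, \emph{Ordinary representations and modular forms}, Proc. Nat. Acad. Sci. USA \textbf{94} (1997).
\bibitem[SW99]{SW99} C.~Skinner and A.~Wiles, \emph{Residually reducible representations and modular forms}, Publ. Math. IH\'ES \textbf{89} (1999).
\bibitem[Tay89]{Tay89} R.~Taylor, \emph{On Galois representations associated to Hilbert modular forms}, Invent. Math. \textbf{98} (1989).
\bibitem[Tay95]{Tay95} R.~Taylor, \emph{On Galois representations associated to Hilbert modular forms II}, in: Elliptic curves, modular forms and Fermat's last theorem, International Press, 1995.
\bibitem[Tay06]{Tay06} R.~Taylor, \emph{On the meromorphic continuation of degree two $L$-functions}, Doc. Math., Extra Vol. (2006).
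\bibitem[WWE20]{WWE20} P.~Wake and C.~Wang-Erickson, \emph{The rank of Mazur's Eisenstein ideal}, Duke Math. J. \textbf{169} (2020).
\bibitem[WE18]{WE18} C.~Wang-Erickson, \emph{Algebraic families of Galois representations and moduli spaces}, Math. Ann. \textbf{371} (2018).
\bibitem[Wil90]{Wil90} A.~Wiles, \emph{The Iwasawa conjecture for totally real fields}, Ann. of Math. \textbf{131} (1990).
\end{thebibliography}

\end{document}
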